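# Sampling the Ergodic Theorem with an Arbitrary Random Walk

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We determine the random walks on $\mathbf Z^d$ along which, almost surely, the pointwise ergodic theorem holds in all dynamical systems at once. No moment condition is imposed. For a walk on $\mathbf Z$ whose step has tail $H$ and truncated mean $a$, the theorem holds in $L^p$, $p>1$, if and only if*
$$\int_1^\infty\Big(\frac{hH(h)}{hH(h)+|a(h)|}\Big)^M\frac{dh}{h}<\infty\qquad\text{for some } M\ge1 .$$
*All other walks on $\mathbf Z$, and all walks not confined to a line, are strongly sweeping out. Thus symmetric Cauchy walks are bad, asymmetric ones are good, and some centered recurrent walks are good. For integrable steps with nonzero mean on $\mathbf Z$, we also prove the theorem in $L^1$.*

*AMS Subject Classification:* Primary 37A30, 60G50. Secondary 42B25, 60F15.
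*Keywords:* pointwise ergodic theorem, random walk, strong sweeping out.

## 1. Introduction and Main Result

This paper concerns Birkhoff's ergodic theorem when the orbit is observed at the positions of a random walk. Let $X,X_1,X_2,\dots$ be independent, identically distributed random variables in $\mathbf Z^d$, not almost surely zero. Put $S_0=0$ and $S_n=X_1+\dots+X_n$. Given a measure preserving action $(T^z)_{z\in\mathbf Z^d}$ on a probability space $(\mathcal X,\mu)$, consider
$$A_Nf(x)=\frac1N\sum_{n=0}^{N-1}f(T^{S_n}x).\tag{1.1}$$
For fixed $T$ and $f\in L^1$, Kakutani's theorem [Ka] gives almost everywhere convergence for almost every path. The exceptional set of paths, however, depends on $T$ and $f$.

The walk is *universally representative*, or simply *good*, for $L^p$ if almost every path makes (1.1) converge a.e. for every action and every $f\in L^p$. It is *strongly sweeping out* if, for almost every path, every free action on a standard probability space admits a set $B$ with
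$$\limsup_N A_N1_B=1,\qquad \liminf_N A_N1_B=0\qquad\text{a.e.}$$

The problem of deciding which walks are good goes back to Lacey, Petersen, Rudolph and Wierdl [LPRW], the closest earlier work. For square integrable steps on $\mathbf Z$, they showed that the walk is good for $L^p$, $p>1$, exactly when $\mathbf EX\ne0$. They also obtained negative results in higher dimension and for flows. For positive integrable steps, the return times theorem [B2] gives convergence in $L^1$.

Convergence in the mean is studied in [LLPVW], and the case of a fixed rotation in [BB]. For the different model in which each integer is selected independently, see Bourgain [B1] and LaVictoire [La]. To our knowledge, the pointwise problem has remained open for general steps, in particular those of Cauchy type, and so has the case $p=1$ for steps of both signs.

We call $X$ *rectilinear* if its support generates a cyclic group $\mathbf Zv$, which is automatic when $d=1$. We then write $X=Yv$, let $\tau_h(y)=\max(-h,\min(y,h))$, and put
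$$H(h)=\mathbf P(|Y|>h),\qquad a(h)=\mathbf E\,\tau_h(Y),\qquad \eta(h)=\frac{hH(h)}{hH(h)+|a(h)|},\tag{1.2}$$
with $0/0=1$. The relevant condition is
$$\int_1^\infty\eta(h)^M\,\frac{dh}h<\infty\qquad\text{for some integer } M\ge1.\tag{1.3}$$

**Theorem 1.** *(i) If $X$ is rectilinear and (1.3) holds, the walk is good for $L^p$ for every $p>1$. The limit of (1.1) is the conditional expectation of $f$ given the $T^v$-invariant sets.*

*(ii) In all other cases, the walk is strongly sweeping out.*

**Remark.** Here are some examples on $\mathbf Z$.

- A symmetric step, such as $\mathbf P(X=k)=c/(1+k^2)$, has $\eta\equiv1$. The walk is strongly sweeping out.
- If $\mathbf P(\pm X>h)\sim c_\pm/h$ with $c_+\neq c_-$, then $\eta(h)\asymp1/\log h$. The walk is good.
- Let $X$ be centered and bounded below, with $H(h)\sim1/(h\log^2h)$. Then $a(h)\sim-1/\log h$ and $\eta(h)\sim1/\log h$. This recurrent walk is good, so the criterion $\mathbf EX\neq0$ does not extend to all integrable steps.
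- For $X\ge0$, the tail $h^{-1}\exp((\log h)^\gamma)$ is good when $0<\gamma<1$, whereas $h^{-1}\exp(\log h/\log\log h)$ is not. In both cases $\eta\to0$, which is the classical condition of relative stability [Ma].

Integrable steps with nonzero mean satisfy (1.3) with $M=1$. For these we reach the endpoint.

**Theorem 2.** *If $X$ is rectilinear and integrable, and $\mathbf EX\neq0$, the walk is good for $L^1$.*

**Remark.** We do not know whether all the walks in Theorem 1(i) are good for $L^1$.

Our starting point is the idea with which Lifshits and Weber [LW] treated $\zeta(\frac12+iS_n)$ along the Cauchy walk. They decompose the sampled function into exponentials $k^{-iS_n}$, whose covariances are given exactly by the characteristic function $\varphi$ of the step. The resulting near orthogonality yields almost sure bounds.

By the spectral theorem, $f\circ T^{S_n}$ is also a superposition of exponentials, and
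$$\mathbf E\,e^{i\theta S_m}\overline{e^{i\theta S_n}}=\varphi(\theta)^{m-n},\qquad m\ge n.\tag{1.4}$$
Unlike the frequencies $\log k$, $k\ge2$, those of an arbitrary system accumulate at $0$. Condition (1.3) makes the second order estimates uniform there.

Several classical devices are also used. Deducing maximal inequalities from Fourier decay is familiar from [DR], and our support condition is of the same kind as the cone condition of [BJR]. The $L^2$ treatment of the Calderón–Zygmund decomposition follows [Ch], [UZ] and [La]. Wiener's lemma is used as in renewal theory [EFP], and the category argument is that of [dJR].

Section 2 contains the probabilistic estimates, and Section 3 deduces the theorems.

## 2. Second order theory of the walk

Positive constants $c,C$ may depend on the law of $X$. In almost sure statements they may also depend on the path. In Sections 2.1–2.3 we take $d=1$ and $v=1$, so that $X=Y$ and $\varphi(\theta)\ne1$ for $0<|\theta|\le\pi$.

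### 2.1. Truncated moments

Put
$$V(h)=\mathbf E\,\tau_h(X)^2=2\int_0^hyH(y)\,dy,\qquad q(h)=\frac{V(h)}{h|a(h)|}\in(0,\infty].$$
Then $\eta\le q$. Also, $a$ is Lipschitz with $|a'|\le H$.

**Lemma 1.** *(i) Condition (1.3) is equivalent to $\sum_j\eta(2^j)^M<\infty$, and implies $\eta(h)\to0$.*

*(ii) Suppose that $\eta(h)\to0$. Then $a$ has no zero beyond some $h_0$, and*
$$(y/h)^{1/10}\le a(y)/a(h)\le(h/y)^{1/10},\qquad h_0\le y\le h.\tag{2.1}$$
*The integers $N_j=\lceil2^j/|a(2^j)|\rceil$, defined for large $j$, satisfy $N_{j+1}/N_j\to2$. The numbers $q_j=\sup\{q(h):2^{j-1}<h\le2^j\}$ tend to $0$. Under (1.3), the sum of $q_j^M$ over large $j$ is finite.*

*Proof.* Let $h/2\le y\le h$. If $H(y)=0$, then $\eta(y)=\eta(h)$. Otherwise $|a(y)|\le|a(h)|+(h-y)H(y)$ gives
$$\eta(y)\ge\frac{yH(y)}{hH(y)+|a(h)|}\ge\frac{\eta(h)}2.$$
This proves (i).

When $\eta(h)\le1/2$, we have $a(h)\ne0$ and $hH(h)\le2\eta(h)|a(h)|$. Hence $ha'(h)/a(h)\to0$, which gives (2.1) and $N_{j+1}/N_j\to2$. Finally,
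$$V(2^j)\le C+C\sum_{l=0}^j4^lH(2^l)\le C+C\sum_{l=0}^j2^l|a(2^l)|\eta(2^l).$$
By (2.1), for large $j$,
$$q_j\le C2^{-j/2}+C\sum_{l=0}^j2^{-(j-l)/2}\eta(2^l),$$
and the remaining claims follow. ∎

### 2.2. Exponential sums

**Proposition 1.** *Assume (1.3). Almost surely, for all large $j$, the set $\{S_0,\dots,S_{N_j}\}$ is covered by $M$ intervals of length $C2^j$, and*
$$\max_{N\le N_j}\Big|\sum_{n<N}e^{i\theta S_n}\Big|\le CN_j(2^j|\theta|)^{-1/5},\qquad0<|\theta|\le\pi.\tag{2.2}$$

*Proof.* We apply Freedman's inequality [F] to real and imaginary parts, in the following form. If a complex martingale starts at $0$, has increments bounded by $2$, and has total conditional variance at most $\sigma^2$, then
$$\mathbf P\big(\max_n|Z_n|\ge t\big)\le4\min\Big\{\exp\Big(-\frac{t^2}{8\sigma^2+4t}\Big),\ \Big(\frac{e\sigma^2}t\Big)^{t/4}\Big\}.\tag{2.3}$$

Let $h=2^j$ and $S'_n=\sum_{i\le n}\tau_h(X_i)$. The probability that at least $M$ of the first $N_j$ steps exceed $h$ in modulus is at most $(N_jH(h))^M\le Cq_j^M$.

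The martingale $(S'_n-na(h))/h$, $n\le N_j$, has $\sigma^2\le2q_j$. By (2.3), it reaches modulus $4M$ with probability at most $Cq_j^M$. By Borel–Cantelli, the following hold almost surely for large $j$:

(a) the range $0\le n\le N_j$ splits into at most $M$ intervals on each of which $S_n-S'_n$ is constant;

(b) $|S'_n|\le(4M+2)2^j$ for $n\le N_j$.

This proves the covering assertion. By (a), it is enough to prove (2.2) for $S'_n$.

Put $y=1/|\theta|$ and $R=2^j|\theta|$. We may assume $R\ge1$. Let $\varphi_j$ be the characteristic function of $\tau_h(X)$. The martingale form of (1.4) is the identity
$$(1-\varphi_j(\theta))\sum_{n<N}e^{i\theta S'_n}=1-e^{i\theta S'_N}+Z_N,\qquad Z_N=\sum_{n=1}^Ne^{i\theta S'_{n-1}}\big(e^{i\theta\tau_h(X_n)}-\varphi_j(\theta)\big).\tag{2.4}$$
Separating the cases $|X|\le y$ and $|X|>y$ gives
$$|\varphi_j(\theta)-1-i\theta a(y)|\le\frac{3V(y)}{y^2},\qquad \mathbf E\big|e^{i\theta\tau_h(X)}-1\big|^2\le\frac{4V(y)}{y^2}.$$

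Enlarge $h_0$ so that $q\le1/6$ on $[h_0,\infty)$. Set $\bar q=q(y)$ if $y\ge h_0$, and $\bar q=1$ otherwise. For large $j$ and the martingale $(Z_N)_{N\le N_j}$, we have
$$N_j|1-\varphi_j(\theta)|\ge cR^{9/10},\qquad\sigma^2\le C\bar qR^{11/10}.\tag{2.5}$$
For $y\ge h_0$ this follows from $V(y)/y^2=q(y)|a(y)|/y$ and (2.1). For $y<h_0$, use that $R\asymp2^j$, that $c2^{9j/10}\le N_j\le C2^{11j/10}$, and that $\varphi_j\to\varphi$ uniformly.

We claim that, for a large constant $K$,
$$\mathbf P\big(\max_{N\le N_j}|Z_N|\ge KR^{7/10}\big)\le C\bar q^{\,M}R^{-5}.\tag{2.6}$$
If $\bar q\ge1/R$, the first bound in (2.3) is at most $4\exp(-cR^{3/10})$, which suffices. If $\bar q<1/R$, then $e\sigma^2/(KR^{7/10})\le\bar q^{\,1/2}$. The second bound is then at most $4\bar q^{\,K/8}\le4\bar q^{\,M+5}$, which also suffices.

For $r\ge0$, consider the points $\theta\in2^{-j-r}\mathbf Z\cap[-\pi,\pi]$ with $2^r\le R<2^{r+1}$. There are at most $2\cdot4^r$ of them, and they satisfy $2^{j-r-1}<y\le2^{j-r}$. By Lemma 1, the sum of (2.6) over these points and over all $j,r$ is finite.

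Thus, almost surely, (2.4) and (2.5) give (2.2) for $S'_n$ at all these points when $j$ is large. By (b), moving $\theta$ by at most $2^{-j-r}$ changes the sum by at most $CN_j2^{-r}$. The estimate therefore holds for every $\theta$. ∎

### 2.3. Correlations in the integrable case

Assume here that $\mathbf E|X|<\infty$ and $\mathbf EX\ne0$. Define functions on $\mathbf Z$ by $I_y=1_{[0,y)}$ for $y\ge0$ and $I_y=-1_{[y,0)}$ for $y<0$. For $l\ge1$, let $\chi_{n,l}$ be the indicator of $2^{l-1}\le|X_n|<2^l$, and put
$$\pi_l=\mathbf E\chi_{1,l},\qquad e_l=2^l\pi_l,\qquad w_{n,l}=\chi_{n,l}+\pi_l,\qquad\kappa_l=\mathbf E\,\chi_{1,l}I_{X_1}.$$
Then $\sum_le_l<\infty$. Consider the martingale differences and their sums
$$\xi_{n,l}=\delta_{S_{n-1}}*(\chi_{n,l}I_{X_n}-\kappa_l),\qquad W_l^N=\sum_{n\le N}\xi_{n,l}.$$
The function $\xi_{n,l}$ is supported within distance $2^l$ of $S_{n-1}$. Its supremum norm, $\ell^1$ norm and total variation are at most $w_{n,l}$, $2^lw_{n,l}$ and $2w_{n,l}$ respectively.

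From now on $N=2^j$ and $1\le l,l'\le j$. We write $r=j-l$ and $r'=j-l'$. The strong law gives, almost surely for large $j$ and with a nonrandom $C$,
$$\sum_{n\le N}|X_n|\le C2^j,\qquad\sum_{n\le N}w_{n,l}\le C2^r.\tag{2.7}$$
Define the correlation and its diagonal part by
$$\Gamma_{l,l'}(x)=\langle W_l^N,W_{l'}^N(\cdot+x)\rangle,\qquad\Gamma^0_{l,l'}(x)=\sum_{n\le N}\langle\xi_{n,l},\xi_{n,l'}(\cdot+x)\rangle .$$

**Proposition 2.** *Almost surely, for all $j$ and $l\le l'\le j$,*
$$\|\Gamma_{l,l'}\|_\infty\le C2^{j-r/25}\ \text{ if } r\ge6r',\qquad\|\Gamma_{l,l'}-\Gamma^0_{l,l'}\|_\infty\le C2^{j-r/25}\ \text{ if } r<6r'.$$

*Proof.* We first show that, almost surely, for all but finitely many pairs $(j,l)$,
$$\max_{n\le N}\|W_l^n\|_\infty\le2^{r/100}.\tag{2.8}$$
For a dyadic interval $J$ of length $2^l$, put $\Lambda_J=\sum_{n\le N}w_{n,l}1_J(S_{n-1})$. The left side of (2.8) is at most $3\max_J\Lambda_J$.

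The walk is transient, so from any starting point its expected time in $J$ is at most $C2^l$. Hence the terms of $\Lambda_J$ after any given time have conditional expected sum at most $Ce_l\le C$. Each term is at most $2$.

Expanding an integer power $u$ and summing out the latest index repeatedly gives $\mathbf E\Lambda_J^u\le C_u\mathbf E\Lambda_J$. Thus $\mathbf E\max_J\Lambda_J^u\le C_ue_l2^r$. For $u=200$, the probability that (2.8) fails is at most $Ce_l2^{-r}$, which is summable over $l$ and $r$.

Next, let $(F_n)$ be a predictable sequence of real functions with $\|F_n\|_\infty\le1$. Burkholder's inequality [Bu] bounds the $2u$-th moment of a martingale by $C_u$ times that of its square function. Therefore
$$\mathbf E\Big|\sum_{n\le N}\langle\xi_{n,l},F_n\rangle\Big|^{2u}\le C_u4^{lu}\,\mathbf E\Big(\sum_{n\le N}w_{n,l}\Big)^u\le C_u4^{lu}\big(N\pi_l+(N\pi_l)^u\big)\le C_ue_l4^{lu}2^{ru}.$$
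With $u=15$, this yields
$$\mathbf P\Big(\Big|\sum_{n\le N}\langle\xi_{n,l},F_n\rangle\Big|>2^{j-r/3}\Big)\le Ce_l2^{-5r}.\tag{2.9}$$

We apply (2.9) to
$$\Phi_l(x)=\sum_{z\le x}W_l^N(z),\qquad O_{l,l'}(x)=\sum_{n\le N}\langle\xi_{n,l},W_{l'}^{n-1}(\cdot+x)\rangle\quad(r'\le6r).$$
For the first, take $F_n=1_{(-\infty,x]}$. For the second, take $F_n=2^{-r'/100}W_{l'}^{n-1}(\cdot+x)$, replaced by $0$ if its supremum norm exceeds $1$. By (2.8), this replacement does not occur for large $j$.

By (2.7), only $|x|\le C2^j$ matters. We use the $O(4^r)$ multiples of $\lceil2^{j-2r}\rceil$ in this range. There are at most $6r+1$ choices of $l'$, so the failure probabilities are summable.

By (2.7) and (2.8), the Lipschitz constants of $\Phi_l$ and $O_{l,l'}$ are at most $C2^r$ and $C2^{r+r'/100}$. Consequently, almost surely,
$$\|\Phi_l\|_\infty\le C2^{j-r/3},\qquad\|O_{l,l'}\|_\infty\le C2^{j-r/3+r'/100}\quad(r'\le6r).$$

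If $r\ge6r'$, we sum by parts. Since $W^N_{l'}$ has total variation at most $C2^{r'}$, we get $\|\Gamma_{l,l'}\|_\infty\le C2^{j-r/3+r'}\le C2^{j-r/6}$.

If $r'\le r<6r'$, then
$$|\Gamma_{l,l'}(x)-\Gamma^0_{l,l'}(x)|=|O_{l,l'}(x)+O_{l',l}(-x)|\le C2^{j-r/18+r/100}\le C2^{j-r/25}.\qquad∎$$

### 2.4. Paths with many plateaus

We return to arbitrary $d$. Fix an integer $m\ge2$. Given $n\ge1$, put $t_i=(2m)^in$. For a real linear form $L$, let $\mathcal E_m(L,n)$ be the event that there are reals $c_0,\dots,c_{m-1}$, at mutual distances greater than $8$, such that
$$|L(S_k-S_n)-c_i|\le1\qquad\text{for } 2t_i\le k\le t_{i+1},\quad 0\le i<m.\tag{2.10}$$
This event depends only on the steps with indices in $(n,t_m]$. For a real random variable $Z$, write $Q(Z)=\mathbf E\,\tau_1(Z)^2$ and $b(Z)=|\mathbf E\,\tau_1(Z)|$.

**Lemma 2.** *If $Z=L(X)$ and $t_m(Q(Z)+b(Z))\le1/10$, then*
$$\mathbf P(\mathcal E_m(L,n))\ge\tfrac12\big(\tfrac n2\,\mathbf P(|Z|>8)\big)^m.$$

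*Proof.* Changing the sign of $L$ if necessary, assume $\mathbf P(Z>8)\ge\frac12\mathbf P(|Z|>8)$. By truncation and Kolmogorov's inequality, the partial sums of $t_m$ independent copies of $Z$ stay in $[-1,1]$ with probability at least $1-5t_mQ(Z)\ge1/2$.

Choose $k_i\in(t_i,2t_i]$ for $0\le i<m$. Require that $L(X_{k_i})>8$ for each $i$, and that the partial sums of the other $L(X_k)$, $n<k\le t_m$, stay in $[-1,1]$. This event implies (2.10) and has probability at least $\frac12\mathbf P(Z>8)^m$. There are at least $n^m$ choices of $(k_i)$, and they give disjoint events. ∎

**Proposition 3.** *Suppose that the hypothesis of Theorem 1(i) fails. Then, almost surely, for every $m\ge2$, the event $\mathcal E_m(L,n)$ occurs for pairs $(L,n)$ with $n$ arbitrarily large.*

*Proof.* Fix $m$; the constants below may depend on it. By the second Borel–Cantelli lemma, it is enough to find pairs $(L,n)$ whose time intervals are disjoint and whose probabilities have infinite sum.

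*First case: $X$ is rectilinear and $\eta\to0$.* Choose $L_j$ with $L_j(X)=2^{-j}Y$. By Lemma 1, $Q(L_j(X))+b(L_j(X))\le C/N_j$. Lemma 2 therefore applies with $n_j=\lfloor cN_j\rfloor$ and $c$ small. Using (2.1), for large $j$ we obtain
$$\mathbf P(\mathcal E_m(L_j,n_j))\ge c\big(N_jH(2^{j+3})\big)^m\ge c\,\eta(2^{j+3})^m.$$
The sum diverges because (1.3) fails. Since $n_{j+1}/n_j\to2$, the time intervals are disjoint when $j$ is large and runs through a residue class to a large modulus. One such class still has a divergent sum.

*Remaining cases.* We claim that there are forms $L_k$ such that $Z_k=L_k(X)$ satisfies
$$0<Q_k:=Q(Z_k)\to0,\qquad b(Z_k)\le CQ_k.\tag{2.11}$$
If $X$ is rectilinear and $\eta\not\to0$, take $Z_k=Y/h_k$, where $h_k\to\infty$ and $q(h_k)\ge\eta(h_k)\ge c$.

If $X$ is not rectilinear, its support contains two linearly independent vectors. Take forms $L',L''$ dual to them, and put $U_\alpha=\cos\alpha\,L'(X)+\sin\alpha\,L''(X)$. Then $\inf_\alpha\mathbf P(U_\alpha\ne0)>0$.

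The function $Q(tU_\alpha)$ is jointly continuous. It increases strictly in $t>0$ as long as it is below its limit $\mathbf P(U_\alpha\neq0)$. Hence, for large $k$, the equation $Q(tU_\alpha)=1/k$ has a unique solution $t(\alpha)$, continuous and $\pi$-periodic.

The continuous function $\mathbf E\,\tau_1(t(\alpha)U_\alpha)$ changes sign when $\alpha$ increases by $\pi$, so it has a zero. This proves (2.11).

Suppose first that $\mathbf P(|Z_k|>\delta)\ge\delta Q_k$ along a subsequence, for some $\delta\in(0,1)$. With $\beta=8/\delta$, we have
$$Q(\beta Z_k)\le\beta^2Q_k,\qquad b(\beta Z_k)\le\beta b(Z_k)+\beta^3Q_k.$$
Lemma 2, applied with $\beta L_k$ and $n_k=\lfloor c/Q_k\rfloor$, gives probabilities bounded below.

Otherwise $\mathbf P(|Z_k|>\delta)=o(Q_k)$ for every $\delta>0$. Take $n_k=\lfloor1/Q_k\rfloor$ and a subsequence along which $n_k\mathbf E\,\tau_1(Z_k)$ converges. Truncation at $1$ is then negligible, $n_k\operatorname{Var}\tau_1(Z_k)\to1$, and Lindeberg's condition holds.

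By the functional central limit theorem for triangular arrays [Pr], the polygonal process $u\mapsto L_k(S_{un_k}-S_{n_k})$ converges in law on $[1,(2m)^m]$ to a Brownian motion with drift.

Consider the continuous function which starts at $0$, rises linearly by $9$ on each interval $[(2m)^i,2(2m)^i]$, and is constant elsewhere. The limit process stays at uniform distance less than $1$ from it with positive probability. So the probabilities of $\mathcal E_m(L_k,n_k)$ are again bounded below for large $k$.

In both situations $n_k\to\infty$, and a further subsequence has disjoint time intervals. ∎

## 3. Final proofs

### 3.1. Proof of Theorem 1(i)

Replacing the action by $T^v$, we may take $d=1$ and $v=1$. We may also assume $1<p\le2$. Fix a path satisfying Proposition 1, and put $\nu_N=N^{-1}\sum_{n<N}\delta_{S_n}$. We shall prove that, for $f\in\ell^p(\mathbf Z)$ and $\lambda>0$,
$$\#\{x:\sup_N|\nu_N*f(x)|>\lambda\}\le C\lambda^{-p}\|f\|_p^p.\tag{3.1}$$
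By positivity and $N_{j+1}/N_j\to2$, it suffices to take the supremum over $N=N_j$ with $j$ large.

We recall the Calderón–Zygmund decomposition, which is also valid for $p=1$. Take the maximal dyadic intervals of $\mathbf Z$ on which the average of $|f|$ exceeds $\lambda$. Let $\Omega_k$ be the union of those of length $2^k$, and let $E_k$ be the averaging operator over dyadic intervals of that length. Put $B_k=(1-E_k)(f1_{\Omega_k})$. Then
$$f=f_0+\sum_{k\ge0}B_k,\qquad|f_0|\le2\lambda,\qquad\sum_k\#\Omega_k\le\lambda^{-p}\|f\|_p^p.\tag{3.2}$$
On each selected interval of length $2^k$, the function $B_k$ has sum zero and $\ell^1$ norm at most $4\lambda2^k$.

The contribution of $f_0$ is at most $2\lambda$. For $j\le k$, the function $\nu_{N_j}*B_k$ is supported in $\Omega_k+\{S_0,\dots,S_{N_k}\}$. By Proposition 1, this set has at most $C\,\#\Omega_k$ points. All these sets may be discarded.

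Now let $k=j-s$ with $s\ge1$. For any $G\in\ell^2$,
$$\|(1-E_k)G\|_2^2\le2\max_{|z|<2^k}\|G-G(\cdot+z)\|_2^2.$$
Applying this to the adjoint and using (2.2), we see that $F\mapsto\nu_{N_j}*(1-E_k)F$ has norm on $\ell^2$ at most
$$C\sup_\theta\,\min(1,2^k|\theta|)\,(2^j|\theta|)^{-1/5}\le C2^{-s/5}.$$
Its norm on $\ell^1$ is at most $2$. By interpolation, its norm on $\ell^p$ is at most $C2^{-\delta s}$ for some $\delta=\delta(p)>0$. Since the $\Omega_k$ are disjoint,
$$\Big\|\sup_j\Big|\sum_{k<j}\nu_{N_j}*B_k\Big|\Big\|_p\le\sum_{s\ge1}\Big(\sum_j\|\nu_{N_j}*B_{j-s}\|_p^p\Big)^{1/p}\le C\|f\|_p.$$
This proves (3.1).

By Calderón's transference principle [Ca], the same weak type inequality holds for $\sup_N|A_Nf|$ in every system. It remains to prove convergence on a dense class.

Invariant functions are fixed by $A_N$. Let $f=g-g\circ T$ with $g$ bounded. For $N_{j-1}<N\le N_j$, the spectral theorem, (2.2) and (2.1) give
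$$\|A_Nf\|_2\le C\|g\|_2\sup_{0<|\theta|\le\pi}|\theta|(2^j|\theta|)^{-1/5}\le CN^{-1/6}\|g\|_2.$$
Thus $A_Nf\to0$ a.e. along the fourth powers. As $f$ is bounded, the same holds along all integers. These two classes span a dense subspace of $L^p$, which proves convergence and identifies the limit. ∎

### 3.2. Proof of Theorem 1(ii)

Fix a path satisfying Proposition 3, and a free action. Given $0<\varepsilon<1/4$ and $N_*$, we construct a set $B$ such that
$$\mu(B)<\varepsilon,\qquad\mu\big\{\sup_{N\ge N_*}A_N1_B>1-\varepsilon\big\}>1-\varepsilon.\tag{3.3}$$
Choose $m$ with $1/m<\varepsilon$ and $(1-\varepsilon^2)^m<\varepsilon^2$. Then choose $L$, $n\ge N_*$ and $(c_i)$ satisfying (2.10).

By the Rokhlin lemma [KW], for every cube $K\subset\mathbf Z^d$ there is a set $F$ whose translates $T^zF$, $z\in K$, are disjoint and cover all but an arbitrarily small measure. Let
$$K'=\{z\in K:z+S_k\in K\text{ for all }k\le t_m\}.$$
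Taking $K$ large, we arrange that the levels indexed by $K'$ have total measure greater than $1-\varepsilon^2$.

Mark each interval $[4u,4u+4)$, $u\in\mathbf Z$, independently with probability $\varepsilon^2$. Let $B$ be the union of the levels $T^zF$, $z\in K$, for which $L(z)$ is within distance $1$ of a marked interval. The expected measure of $B$ is at most $2\varepsilon^2$.

For $z\in K'$, the $m$ points $L(z+S_n)+c_i$ lie in different intervals. With probability greater than $1-\varepsilon^2$, one of these is marked. In that case (2.10) gives $A_{t_{i+1}}1_B\ge1-1/m$ on $T^zF$.

Therefore the expectation of
$$\mu(B)+\mu\big\{\sup_{N\ge N_*}A_N1_B\le1-\varepsilon\big\}$$
is at most $4\varepsilon^2<\varepsilon$. Some marking thus yields (3.3).

The measurable sets, modulo null sets, form a complete metric space under $\mu(B\triangle B')$. Those satisfying the second inequality in (3.3) form an open set. It is also dense, since that inequality survives enlarging $B$ and is satisfied by sets of arbitrarily small measure.

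By Baire's theorem, $\limsup_NA_N1_B=1$ a.e. for a residual family of sets $B$. Complementation is an isometry, so some $B$ and its complement both belong to this family. ∎

### 3.3. Convergence in $L^1$: proof of Theorem 2

Again take $d=1$ and $v=1$. By Theorem 1 and transference, it suffices to prove (3.1) for $p=1$, real $f$, and $N=2^j$ with $j$ large. Fix a path satisfying the strong law and Proposition 2.

The function $\kappa=\mathbf E\,I_X=\sum_l\kappa_l$ belongs to $\ell^1$. Its Fourier transform is $(1-\varphi(\theta))/(1-e^{i\theta})$, with value $\mathbf EX$ at $0$, and so never vanishes. By Wiener's lemma, $\kappa$ has a convolution inverse in $\ell^1$. We may therefore replace the kernels $\nu_N$ by $\nu_N*\kappa$. Telescoping gives
$$N\,\nu_N*\kappa=I_{S_N}-\sum_{l\ge1}W_l^N.$$

For large $j$, none of the first $N$ steps has modulus at least $2^j$. By (2.7), it follows that $N^{-1}|W_l^N|\le\pi_l1_{[-C2^l,C2^l]}$ for $l>j$. Since $\sum e_l<\infty$, these terms and $N^{-1}I_{S_N}$ together contribute at most a constant times the Hardy–Littlewood maximal function. It remains to treat
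$$U_j=2^{-j}\sum_{l\le j}W_l^{N},\qquad\text{where}\quad\|U_j\|_1\le C,\quad\operatorname{supp}U_j\subset[-C2^j,C2^j].$$

Use (3.2) with $p=1$. The function $f_0$ and the terms with $k\ge j$ are handled as in Section 3.1. Let $k=j-s$ with $s\ge1$.

The primitive of $B_k$ is supported in $\Omega_k$, is bounded by $4\lambda2^k$, and has $\ell^1$ norm at most $2^k\|B_k\|_1$. The function $I_y*B_k$ is a difference of two translates of this primitive. It also has $\ell^1$ norm at most $|y|\,\|B_k\|_1$. Hence
$$\|I_y*B_k\|_1\le2^{k+1}\|B_k\|_1,\qquad\|I_y*B_k\|_2^2\le8\lambda2^k|y|\,\|B_k\|_1.\tag{3.4}$$

Split $U_j=U'_{j,s}+U''_{j,s}$, where the first part contains the terms with $r=j-l<s/2$. By (3.4) and (2.7),
$$\|U'_{j,s}*B_k\|_1\le C2^{k-j}\sum_{r<s/2}2^r\,\|B_k\|_1\le C2^{-s/2}\|B_k\|_1.\tag{3.5}$$

For the second part, expand the square, using
$$\langle W_l^N*B_k,W_{l'}^N*B_k\rangle=\sum_{x,y}B_k(x)B_k(y)\,\Gamma_{l,l'}(x-y).$$
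Both $\Gamma_{l,l'}$ and $\Gamma^0_{l,l'}$ are supported in $[-C2^j,C2^j]$, and $|B_k|$ has mass at most $C\lambda2^j$ on any interval of that length. The kernels estimated in Proposition 2 thus contribute at most
$$C4^j\lambda\|B_k\|_1\sum_{r\ge s/2}(r+1)2^{-r/25}\le C4^j2^{-s/60}\lambda\|B_k\|_1.$$
By (3.4) and (2.7), the remaining diagonal kernels contribute at most
$$\sum_{n\le N}\Big(\sum_l\|\xi_{n,l}*B_k\|_2\Big)^2\le C\lambda2^k\|B_k\|_1\sum_{n\le N}\big(|X_n|^{1/2}+\mathbf E|X|^{1/2}\big)^2\le C2^{j+k}\lambda\|B_k\|_1.$$
Dividing by $4^j$, we obtain
$$\|U''_{j,s}*B_k\|_2^2\le C2^{-s/60}\lambda\|B_k\|_1.\tag{3.6}$$

Finally,
$$\sup_j\Big|\sum_{k<j}U_j*B_k\Big|\le\sum_{s\ge1}\sum_j|U'_{j,s}*B_{j-s}|+\sum_{s\ge1}\Big(\sum_j|U''_{j,s}*B_{j-s}|^2\Big)^{1/2}.$$
We have $\sum_k\|B_k\|_1\le2\|f\|_1$. By (3.5), the first term has $\ell^1$ norm at most $C\|f\|_1$. By (3.6), the second has $\ell^2$ norm at most $C(\lambda\|f\|_1)^{1/2}$. Each therefore exceeds $\lambda$ at no more than $C\|f\|_1/\lambda$ points. This proves (3.1) for $p=1$, and hence Theorem 2. ∎
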